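\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\def\K{{\cal K}}
\def\one{{\bf 1}}

\title{$H_2$ Control of Positive Systems: Complexity, Algorithms, and Limits of Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the minimization of the $H_2$ norm of a linear system by state feedback, subject to positivity of the closed loop. It has been an open question whether this problem, like its $L_1$ and $H_\infty$ counterparts, has a tractable convex reformulation. We prove that it does not, unless ${\rm P}={\rm NP}$. The problem is NP-hard with one control input, and with two inputs it is NP-hard to approximate even within factors that are exponential in the state dimension $n$. We also give polynomial-time algorithms with performance guarantees. With one input, linear programming yields a gain within a factor $O(\sqrt n)$ of the best gain that meets given rate bounds. With any number of inputs, minimization of the static gain achieves a factor $O(\sqrt{r\kappa})$, where $r$ is the smaller of the numbers of disturbances and outputs, and $\kappa$ is a ratio of time scales. Improving on this last factor by more than a universal constant is NP-hard. The results hold in both continuous and discrete time.
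\end{abstract}

\section{Introduction}\label{sec:intro}

Many control design problems become simpler when the closed-loop system is required to be positive, i.e., to produce nonnegative states and outputs from nonnegative initial conditions and disturbances. This requirement arises naturally in compartmental models, chemical and biological networks, and routing. Under it, stabilization by state feedback is a linear program \cite{AT07}. So is the minimization of the $L_1$ or the $L_\infty$ induced gain \cite{Bri13,Ran15}, while minimization of the $H_\infty$ norm is a semidefinite program with a diagonal Lyapunov matrix \cite{TL11}. When the cost is linear, Bellman's equation has a linear solution, which can be computed by linear programming \cite{Ran22,LR24,LB25}.

These results have a common source: the performance criterion is determined by the \emph{static gain} of the system, the value of its transfer function at zero. The $H_2$ norm is not, and for this norm no comparable result is available. Ebihara, Colaneri, and Geromel \cite{ECG19} state that $H_2$ synthesis under a positivity constraint is believed to be nonconvex in both continuous and discrete time, and describe it as ``the most challenging issue in positive system theory.'' It has not been known whether the problem can be convexified by a change of variables, or how well it can be solved approximately.

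In this paper we settle the complexity of the problem. More specifically, we obtain the following results.
\begin{itemize}
\item[(a)] With two control inputs, one disturbance, and one output (Section~\ref{sec:two}), it is NP-hard to approximate the optimal $H_2$ norm within a factor $2^{n^c}$, for every constant $c$. The same is true of the linear-quadratic regulator with identity weights and a positive closed loop.
\item[(b)] With any number of inputs (Section~\ref{sec:static}), a gain that minimizes a norm of the static gain is within a factor $(6/5)\sqrt{r\kappa}$ of any competing gain. Here $r$ is the smaller of the numbers of disturbances and outputs, and $\kappa$ is the mean delay under the competing gain times a bound on the rates of the closed loop. The factor $\sqrt{r\kappa}/800$ is NP-hard to achieve. Thus no efficient method has an essentially better guarantee in terms of $r$ and $\kappa$ than static gain minimization.
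\item[(c)] With a single input (Section~\ref{sec:single}), the problem is still NP-hard, but it can be approximated within a factor $O(\sqrt n)$ that does not depend on the time scales or on the numbers of disturbances and outputs.
\end{itemize}

The source of the difficulty is already visible in a small example. We write $\ell_a(s)=a/(s+a)$ for the first-order lag with rate $a$.

\begin{example}[Two Routing Decisions in Series]\label{eg:series}
Let $R$ be large and $\beta=R^4$. Consider a compartment with transfer function $\ell_\beta$, whose outflow is divided by a control input. A fraction $k$ passes through a slow compartment $\ell_1$, and the remainder passes through a fast and attenuating compartment $\ell_\beta/R$. Two such stages in series, with fractions $k,\bar k\in[0,1]$, have the transfer function
$$\ell_\beta^2\,\big(k\ell_1+(1-k)\ell_\beta/R\big)\big(\bar k\ell_1+(1-\bar k)\ell_\beta/R\big).$$
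The static gain can be minimized one stage at a time, and the result is $k=\bar k=0$. For the $H_2$ norm, on the other hand, one stage should be slow and the other should attenuate. By Prop.~\ref{prop:basic}(b) below, the norm is at most $1/R$ when $(k,\bar k)$ is $(1,0)$ or $(0,1)$. By Prop.~\ref{prop:basic}(a), with $s=1$ if $k\ge1/2$ and $s=\beta$ otherwise, it exceeds $1/50$ whenever $k=\bar k$. The good gains therefore lie in separate regions, and the gain that is best for the static criterion is not among them.
\end{example}

Earlier work on the problem provides design methods based on matrix inequalities \cite{DG17}, lower bounds on the achievable performance \cite{ECG19}, and a primal-dual iteration for a networked version \cite{LKL}. Convexity is known for special parametrizations, in which the design variables enter only the diagonal of the system matrix \cite{DCJ19}, or enter through posynomials \cite{OKL20}. The hardness results of Blondel and Tsitsiklis \cite{BT97} for stabilization with bounded gains do not apply, since that problem is a linear program when the closed loop must be positive. Algebraic and topological obstructions to convexifying control problems are the subject of the recent preprint \cite{LMI26}. We also give a topological obstruction, but our main results concern computation and do not depend on the form of a reformulation. We are not aware of an earlier hardness result for the present problem, or of an efficient method with a guaranteed approximation ratio.

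We formulate the problem in Section~\ref{sec:form}, and prove results (a), (b), and (c) in Sections~\ref{sec:two}, \ref{sec:static}, and \ref{sec:single}, respectively. Section~\ref{sec:discrete} carries them over to discrete time. Background facts are collected in Appendix~\ref{app:a}.

\subsection*{Notation}
A prime denotes transposition, $\one$ is a vector of ones, and $\diag(x)$ is the diagonal matrix formed from $x$. Inequalities between vectors or matrices hold componentwise. The symbol $\|\cdot\|$ stands for the Euclidean norm of a vector and the Frobenius norm of a matrix. We use $\|\cdot\|_2$ for the $L_2(0,\infty)$ norm of a function of time, and also for the $H_2$ norm of its Laplace transform. A square matrix is \emph{Metzler} if its off-diagonal entries are nonnegative, and \emph{Hurwitz} if its eigenvalues have negative real parts. All problem data are rational, and polynomial time refers to their length in binary.

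\section{Problem Formulation and Basic Estimates}\label{sec:form}

We are given a plant
\begin{equation}\label{eq:plant}
\dot x=Ax+Bu+Ew,\qquad z=Cx+Du,
\end{equation}
with state $x\in\Re^n$, control $u\in\Re^m$, disturbance $w\in\Re^q$, and output $z\in\Re^p$, where $E\ge0$. For a feedback $u=Kx$ we write $A_K=A+BK$ and $C_K=C+DK$. The gain $K$ is \emph{admissible} if $A_K$ is Metzler and Hurwitz, and $C_K\ge0$. The set of admissible gains is denoted by $\K$. The closed-loop impulse response and transfer function are
$$h_K(t)=C_Ke^{tA_K}E\ge0,\qquad G_K(s)=C_K(sI-A_K)^{-1}E.$$
Our problem is to minimize $J(K)=\|h_K\|_2$ over $K\in\K$, and we denote the infimum by $J^*$. For a given $K$, the number $J(K)^2$ can be computed exactly in polynomial time from a Lyapunov equation.

Nothing is gained by using a dynamic controller $\dot\xi=A_c\xi+B_cx$, $u=C_c\xi+Kx$, if the whole closed loop must be stable and positive. Indeed, $A_K$ is then a principal submatrix of a Metzler Hurwitz matrix, so $K$ is admissible. Moreover, the closed-loop impulse response is at least $h_K$; see Prop.~\ref{prop:metzler}(a),(b).

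We will use three measures of time scale. For $\beta>0$, we let $\K_\beta$ be the set of $K\in\K$ with $A_K+\beta I\ge0$, so that no state has an outflow rate above $\beta$. For $0<\alpha\le\beta$, we let $\K_{\alpha,\beta}$ be the set of $K\in\K_\beta$ for which all eigenvalues of $A_K$ have real part at most $-\alpha$. Finally, the \emph{mean delay} $\tau(K)$ is the largest value of
$$\int_0^\infty t\,h(t)\,dt\Big/\int_0^\infty h(t)\,dt$$
over the nonzero entries $h$ of $h_K$, with $\tau(K)=0$ if $h_K=0$. For $K\in\K_\beta$ we have the uniformization formula
\begin{equation}\label{eq:unif}
G_K(s)=\sum_{t=0}^\infty c_t\,\ell_\beta(s)^{t+1},\qquad c_t=C_K(I+A_K/\beta)^tE/\beta\ge0.
\end{equation}

\begin{proposition}\label{prop:basic}
\begin{itemize}
\item[(a)] For all $K\in\K$ and $s>0$, we have $J(K)\ge\sqrt{2s}\,\|G_K(s)\|$.
\item[(b)] If $F$ is the Laplace transform of a finite nonnegative measure on $[0,\infty)$, then $\|\ell_aF\|_2\le\sqrt{a/2}\,F(0)$.
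\item[(c)] For all $K\in\K_\beta$,
$$\|G_K(0)\|\le\tfrac32\sqrt{\tau(K)}\,J(K),\qquad J(K)\le\sqrt{\beta/2}\,\|G_K(0)\|.$$
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) is the Cauchy-Schwarz inequality, applied to each entry of $h_K$ and the function $e^{-st}$. Part (b) is Young's convolution inequality, since $\|\ell_a\|_2^2=a/2$. The second inequality of (c) follows by applying (b) to each entry of Eq.~\eqref{eq:unif}. The first is of Carlson type. With $\tau=\tau(K)$, every entry $h$ of $h_K$ satisfies
$$2\tau\int_0^\infty h(t)\,dt\le\int_0^\infty(3\tau-t)h(t)\,dt\le\int_0^{3\tau}(3\tau-t)h(t)\,dt\le3\tau^{3/2}\|h\|_2 .$$
We divide by $2\tau$, square, and add over the entries.
\end{proof}

The next proposition shows that the positivity requirement can enforce polyhedral constraints on the individual columns $K_j$ of $K$. We may therefore use such constraints freely in our constructions.

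\begin{proposition}\label{prop:pin}
Let $U_j=\{v\in\Re^m\mid Fv\le b_j\}$, $j=1,\dots,n$, be nonempty and bounded. One can add to the plant \eqref{eq:plant} two states for each row of $F$, so that the admissible gains of the new plant are exactly the matrices $[K\ \ 0]$ with $K\in\K$ and $K_j\in U_j$ for all $j$. The impulse response is unchanged, and the new closed-loop eigenvalues and diagonal entries are equal to $-1$.
\end{proposition}

\begin{proof}
For the $i$th row $f_i'$ of $F$, we add two copies of the state equation
$$\dot\zeta=-\zeta+\sum_{j=1}^n(b_j)_i\,x_j-f_i'u.$$
The new states do not appear in the original equations. In the closed-loop matrix, the entries in the new rows and the $j$th column are nonnegative if and only if $K_j\in U_j$. Let $v$ be the column of the gain that multiplies a new state. For each $i$, at least one of the two copies differs from this state, so the Metzler property gives $f_i'v\le0$. Since the sets $U_j$ are bounded, $v=0$. The closed-loop matrix is then block triangular with diagonal blocks $A_K$ and $-I$, and the assertions follow.
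\end{proof}

\section{Intractability with Two Control Inputs}\label{sec:two}

We will now repeat the conflict of Example~\ref{eg:series} at many time scales, and couple the time scales through the stability requirement. The result is a reduction from the partition problem.

\begin{proposition}\label{prop:two}
Given positive integers $a_1,\dots,a_N$ with even sum $2T$, and a positive integer $\rho$, one can construct in polynomial time a plant with $m=2$, $p=q=1$, and $n=2N+12$, together with positive numbers $\alpha,\beta,\gamma$, such that $\K=\K_\beta$, $\K_{\alpha,\beta}\ne\emptyset$, and:
\begin{itemize}
\item[(a)] If some subset of the $a_j$ has sum $T$, then $J(K)\le\gamma$ for some $K\in\K_{\alpha,\beta}$.
\item[(b)] Otherwise, $J(K)>\rho\gamma$ for all $K\in\K$.
\end{itemize}
Consequently, for every constant $c$, it is NP-hard to approximate $J^*$ within a factor $2^{n^c}$, or to find an admissible gain whose cost is within this factor of $J^*$.
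\end{proposition}

\begin{proof}
We first describe the plant, and then estimate its cost from above and from below. Let
$$R=256T^2(N^2+1)\rho,\qquad s_j=R^{4j},\qquad g_j=R^{-j},\qquad j=1,\dots,N,$$
$$\alpha=\frac1{4T+2},\qquad\beta=s_N,\qquad\gamma=\frac1{256T^2\rho}.$$
A \emph{block} with incoming signal $v$ and scalar control $u$ consists of the equations
$$\dot x_j=s_j(-x_j+g_jv+a_jy),\quad j=1,\dots,N,\qquad\dot y=-y+\frac{\sum_jx_j-u}{T+1/2}.$$
The plant contains a state $x_{\rm in}$, with $\dot x_{\rm in}=\beta(-x_{\rm in}+w)$, and two blocks. The first block has incoming signal $x_{\rm in}$ and control $u_1$. The second has states $\bar x_j,\bar y$, incoming signal $u_1$, and control $u_2$. The output is a state $z=x_{\rm out}$, with $\dot x_{\rm out}=\beta(-x_{\rm out}+u_2)$. Using Prop.~\ref{prop:pin} and eight additional states, we restrict the feedback to the form
$$u_1=\sum_jk_jx_j,\qquad u_2=\sum_j\bar k_j\bar x_j,\qquad k,\bar k\in[0,1]^N .$$

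Every such feedback gives $A_K+\beta I\ge0$. The first block has a single feedback loop, through $y$, with loop transfer function
$$\Lambda_k=\frac{\ell_1}{T+1/2}\sum_j(1-k_j)a_j\ell_{s_j}.$$
By Prop.~\ref{prop:metzler}(c), it is stable if and only if $\Lambda_k(0)<1$, and similarly for the second block. Thus the gain is admissible if and only if
\begin{equation}\label{eq:knap}
\sum_ja_jk_j>T-\tfrac12,\qquad\sum_ja_j\bar k_j>T-\tfrac12 .
\end{equation}
In particular, $k=\bar k=\one$ gives a gain in $\K_{\alpha,\beta}$. Solving the block equations, we obtain
\begin{equation}\label{eq:product}
G_K=\ell_\beta^2\,(F_k+W_k)(F_{\bar k}+W_{\bar k}),
\end{equation}
where
$$F_k=\sum_jk_jg_j\ell_{s_j},\qquad W_k=\ell_1\,\frac{\big(\sum_jk_ja_j\ell_{s_j}\big)\big(\sum_j(1-k_j)g_j\ell_{s_j}\big)}{(T+1/2)(1-\Lambda_k)}.$$
Both $F_k$ and $W_k/\ell_1$ are transforms of nonnegative measures, as can be seen by expanding $1/(1-\Lambda_k)$ in a geometric series.

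To prove (a), let $S$ be a set of indices with $\sum_{j\in S}a_j=T$. Let $k$ be the indicator vector of $S$, and let $\bar k=\one-k$. In both blocks the loop transfer function satisfies $\Lambda(0)=1-2\alpha$, and hence
$$\Lambda(-\alpha)\le(1-2\alpha)/(1-\alpha)^2<1.$$
By Prop.~\ref{prop:metzler}(c), applied to $A_K+\alpha I$, we have $K\in\K_{\alpha,\beta}$. Since $\sum_jg_j\le2/R$, we have $F_k(0)\le2/R$ and $W_k(0)\le4T/R$, and the same holds for $\bar k$. The three terms of the product \eqref{eq:product} that involve $W_k$ or $W_{\bar k}$ contain the factor $\ell_1$. By Prop.~\ref{prop:basic}(b), their sum has norm at most
$$(2+4T)^2/R^2\le1/R.$$
In the remaining term, we apply Prop.~\ref{prop:basic}(b) to the slower of each pair of lags:
$$\|\ell_\beta^2F_kF_{\bar k}\|_2\le\sum_{i\in S,\ j\notin S}g_ig_j\sqrt{\min\{s_i,s_j\}}=\sum_{i\in S,\ j\notin S}R^{-|i-j|}\le\frac{N^2}R .$$
It follows that $J(K)\le(N^2+1)/R=\gamma$.

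To prove (b), suppose that $K\in\K$ and $J(K)\le\rho\gamma$. We have $\ell_\beta(s_j)\ge1/2$ and $\ell_{s_j}(s_j)=1/2$, so Prop.~\ref{prop:basic}(a) and Eq.~\eqref{eq:product} give
$$\frac1{256T^2}\ge J(K)\ge\sqrt{2s_j}\,\frac{g_j^2k_j\bar k_j}{16}\ge\frac{k_j\bar k_j}{16}.$$
Hence $\min\{k_j,\bar k_j\}\le1/(4T)$ for all $j$. Let $S$ be any set such that
\begin{equation}\label{eq:pattern}
\{j\mid k_j>\bar k_j\}\subset S\subset\{j\mid k_j\ge\bar k_j\}.
\end{equation}
Then, by Eq.~\eqref{eq:knap},
$$T-\tfrac12<\sum_ja_jk_j\le\sum_{j\in S}a_j+\tfrac12 .$$
Since the $a_j$ are integers, $\sum_{j\in S}a_j\ge T$. The same argument with $\bar k$ shows that $\sum_{j\notin S}a_j\ge T$. Therefore $\sum_{j\in S}a_j=T$, which proves (b).

The last assertion follows from Prop.~\ref{prop:np}(a), because $n$ does not depend on $\rho$, and the size of the plant is polynomial in $N$, $\log T$, and $\log\rho$.
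\end{proof}

Note that $J^*>0$ in this construction, since Eq.~\eqref{eq:knap} keeps $k$ and $\bar k$ away from zero. We next draw two further conclusions. The first needs no assumption from complexity theory.

\begin{proposition}\label{prop:conseq}
\begin{itemize}
\item[(a)] For all positive integers $T$ and $\rho$, there are a plant with $m=2$, $p=q=1$, and $n=4T+12$, and a number $\gamma>0$, such that the set $\{K\in\K\mid J(K)\le\rho\gamma\}$ has at least $\binom{2T}T$ connected components that contain a gain with $J(K)\le\gamma$.
\item[(b)] Let $V(K)$ be the sum of the costs $\int_0^\infty(\|x\|^2+\|u\|^2)\,dt$ of the system $\dot x=Ax+Bu$, $u=Kx$, started from each of the $n$ unit vectors. For $m=2$ and every constant $c$, it is NP-hard to approximate within a factor $2^{n^c}$ the infimum of $V(K)$ subject to $A_K$ being Metzler and Hurwitz.
\end{itemize}
\end{proposition}

\begin{proof}
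(a) We use the plant of Prop.~\ref{prop:two} with $N=2T$ and all $a_j=1$. If $J(K)\le\rho\gamma$, then every set $S$ satisfying Eq.~\eqref{eq:pattern} has $T$ elements, so $k_j\ne\bar k_j$ for all $j$. The set $\{j\mid k_j>\bar k_j\}$ is therefore constant on each component. Every set of $T$ indices arises from a gain with $J(K)\le\gamma$, by the proof of Prop.~\ref{prop:two}(a).

(b) In the plant of Prop.~\ref{prop:two} we have $C\ge0$ and $D=0$, so $K$ is admissible exactly when $A_K$ is Metzler and Hurwitz. For $\theta\in(0,1]$, let $Q$ be the diagonal matrix with entry $1$ at $x_{\rm out}$, entry $\theta^4$ at $x_{\rm in}$, and $\theta^2$ elsewhere. Let $V_\theta(K)$ be the sum of the costs $\int_0^\infty(x'Qx+\theta^2\|u\|^2)\,dt$, where the $i$th unit initial state is given the weight $\theta^4/Q_{ii}$. The response of $x_{\rm out}$ to the initial state $x_{\rm in}$ is $h_K/\beta$. It has weight $1$ in this sum, and every other term has weight at most $\theta^2$. Hence
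$$J(K)^2/\beta^2\le V_\theta(K)\le J(K)^2/\beta^2+\theta^2V_1(K).$$
For the admissible gains with entries $0$ and $1$, Cramer's rule applied to the Lyapunov equation gives a common upper bound on $V_1(K)$ of polynomial length. We choose $\theta$ so that $\theta^2$ times this bound is at most $\gamma^2/\beta^2$. The infimum of $V_\theta$ is then at most $2\gamma^2/\beta^2$ if a partition exists, and at least $\rho^2\gamma^2/\beta^2$ otherwise. Finally, the change of variables $x\mapsto Q^{1/2}x$, $u\mapsto\theta u$ preserves the Metzler and Hurwitz properties, and turns $V_\theta$ into $\theta^4V$.
\end{proof}

Part (a) excludes even approximate convex parametrizations of $\K$. To see this, let $\Phi$ map a convex set continuously into $\K$, and let $f$ be a quasiconvex function with $f\ge J\circ\Phi$. The image of $\{f\le\rho\gamma\}$ is connected, so it meets at most one of the components. Hence some admissible $K$ has no preimage at which $f\le\rho J(K)$.

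\section{Approximation by Static Gain Minimization}\label{sec:static}

The plants of the preceding section have widely separated time scales. In this section we show that this is unavoidable, and we determine how the best achievable guarantee depends on the separation. Throughout, $r=\min\{p,q\}$.

\subsection{The Algorithm and Its Performance Bound}

We will minimize the static gain by means of the variables $Y=K\diag(x)$, as in \cite{AT07}. We will also use the fact that for a linear cost, a single gain is optimal for all nonnegative initial states, with a linear optimal cost function that solves a linear program. This is the principle of Rantzer \cite{Ran22}, developed further by Li and Rantzer \cite{LR24} and by Li and Bertsekas \cite{LB25}. We derive the version that we need from duality.

\begin{proposition}\label{prop:static}
Given a plant and $\beta>0$, one can decide in polynomial time whether $\K_\beta$ is empty, and if it is not, compute a gain $\hat K\in\K_\beta$ such that
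\begin{equation}\label{eq:guarantee}
J(\hat K)\le\tfrac65\sqrt{r\beta\tau(K)}\;J(K),\qquad\hbox{for all }K\in\K_\beta .
\end{equation}
The computation requires one linear program and at most one convex quadratic program.
\end{proposition}

\begin{proof}
By Prop.~\ref{prop:basic}(c), and since $\frac{11}{10}\cdot\frac3{2\sqrt2}<\frac65$, it suffices to find $\hat K\in\K_\beta$ with
\begin{equation}\label{eq:dc}
\|G_{\hat K}(0)\|\le\tfrac{11}{10}\sqrt r\,\|G_K(0)\|,\qquad\hbox{for all }K\in\K_\beta .
\end{equation}
Let $P$ be the polyhedral cone of pairs $(x,Y)\in\Re^n\times\Re^{m\times n}$ that satisfy
$$x\ge0,\qquad(A+\beta I)\diag(x)+BY\ge0,\qquad C\diag(x)+DY\ge0.$$
For $e\ge0$, let $P(e)$ consist of the pairs in $P$ with $Ax+BY\one+e=0$, and write $z(x,Y)=Cx+DY\one$. Every $K\in\K_\beta$ defines a pair in $P(e)$, namely $x=-A_K^{-1}e$, $Y=K\diag(x)$, and for this pair $z(x,Y)=-C_KA_K^{-1}e$. If $e>0$, every pair in $P(e)$ is of this form. Indeed, the constraints imply $\beta x\ge e>0$, and the gain $K=Y\diag(x)^{-1}$ satisfies $A_K+\beta I\ge0$, $C_K\ge0$, and $A_Kx=-e<0$. Thus $K\in\K_\beta$ by Prop.~\ref{prop:metzler}(b).

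Consider the linear program of minimizing $\one'z(x,Y)$ over $P(\one)$. It is feasible if and only if $\K_\beta\ne\emptyset$. In that case it has a solution $(x^1,Y^1)$, with gain $K^1$ and output $z^1$. By duality, there is a vector $c$ such that $c'\one=\one'z^1$ and
\begin{equation}\label{eq:bellman}
\one'z(x,Y)\ge c'e,\qquad\hbox{for all }e\ge0,\ (x,Y)\in P(e).
\end{equation}
Let $c_K'=-\one'C_KA_K^{-1}$. Equation~\eqref{eq:bellman} shows that $c\le c_K$ for all $K\in\K_\beta$. Since $c'\one=c_{K^1}'\one$, it follows that $c=c_{K^1}$. Therefore $G_{K^1}(0)'\one\le G_K(0)'\one$, and by nonnegativity,
$$\|G_{K^1}(0)\|\le\|G_{K^1}(0)'\one\|\le\|G_K(0)'\one\|\le\sqrt p\,\|G_K(0)\|.$$
If $p\le q$, we take $\hat K=K^1$.

If $q<p$, we minimize $\|z(x,Y)\|^2$ over $P(E\one)$, which can be done exactly in polynomial time \cite{KTK80}. Let $(x^0,Y^0)$ be a solution, with output $z^0$. Then
$$\|z^0\|\le\|G_K(0)\one\|\le\sqrt q\,\|G_K(0)\|,\qquad\hbox{for all }K\in\K_\beta .$$
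If $z^0=0$, Eq.~\eqref{eq:bellman} gives $\one'G_{K^1}(0)\one=c'E\one\le0$, and we again take $\hat K=K^1$. Otherwise, we choose a rational $\eta>0$ with $\eta\|z^1\|\le\|z^0\|/10$. We let $\hat K$ be the gain of the pair $(x^0,Y^0)+\eta(x^1,Y^1)$, which belongs to $P(E\one+\eta\one)$. Then $G_{\hat K}(0)\one\le z^0+\eta z^1$. Since $\|G_{\hat K}(0)\|\le\|G_{\hat K}(0)\one\|$, Eq.~\eqref{eq:dc} follows.
\end{proof}

\subsection{A Matching Lower Bound}

The preceding algorithm takes no account of the transient response, so one might expect that the bound \eqref{eq:guarantee} is easy to improve. The following proposition shows that only its constant can be improved, for any $r$ and any value $\kappa\ge8$ of the ratio $\beta\tau(K)$.

\begin{proposition}\label{prop:tight}
Fix an integer $r\ge1$ and a rational $\kappa\ge8$, and let $\beta=\kappa-4$. Unless ${\rm P}={\rm NP}$, no polynomial-time algorithm returns, for every plant with $p=q=r$ and $\K=\K_\beta\ne\emptyset$, an admissible gain $\hat K$ such that
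$$J(\hat K)\le\frac{\sqrt{r\kappa}}{800}\,J(K),\qquad\hbox{for all }K\in\K\hbox{ with }\beta\tau(K)\le\kappa .$$
\end{proposition}

\begin{proof}
We reduce from the set splitting problem of Prop.~\ref{prop:np}(b), with sets $S_i\subset\{1,\dots,N\}$ and weights $\omega_i$. The plant contains $r$ copies of a fast network, indexed by $a=1,\dots,r$, and one slow state $y$. Copy $a$ has states $\xi_{ai}$ and $\eta_{ai}$ for each set $S_i$, a state $x_{aj}$ for each element $j$, and controls $u_{aj}$ and $v_a$. The equations are
\begin{align*}
&\dot\xi_{ai}=\beta(-\xi_{ai}+\omega_iw_a),\qquad\dot\eta_{ai}=\beta(-\eta_{ai}+20\,\omega_iy),\qquad\dot x_{aj}=\beta(-x_{aj}+u_{aj}),\\
&\dot y=-y+\frac1r\sum_av_a,\qquad z_a=\sum_jx_{aj}-v_a .
\end{align*}
We restrict the feedback to the form
$$u_{aj}=\sum_i(\lambda_{aij}\xi_{ai}+\mu_{aij}\eta_{ai}),\qquad v_a=\sum_j\theta_{aj}x_{aj},$$
where $\theta_{aj}\in[0,1]$, and for each $a$ and $i$, the vectors $(\lambda_{aij})_j$ and $(\mu_{aij})_j$ are probability distributions supported on $S_i$. These are constraints on individual columns, so Prop.~\ref{prop:pin} applies, with the rows of $F$ being the unit vectors, the vector $\one$, and their negatives. In words, each state associated with a set selects an element of that set, and each element divides its flow between the slow state and the output.

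Every such gain satisfies $A_K+\beta I\ge0$ and $C_K\ge0$. Let
$$\pi_a=\sum_{i,j}\omega_i\mu_{aij}\theta_{aj},\qquad\nu_a=\sum_{i,j}\omega_i\lambda_{aij}(1-\theta_{aj}).$$
All feedback loops pass through $y$, and their total static gain is $(20/r)\sum_a\pi_a$. By Prop.~\ref{prop:metzler}(c), the gain is admissible if and only if
\begin{equation}\label{eq:loop}
\frac1r\sum_a\pi_a<\frac1{20}.
\end{equation}
This holds, for example, when all $\theta_{aj}$ are zero.

Suppose first that some coloring with colors $0$ and $1$ splits all the sets. We let $\theta_{aj}$ be the color of $j$. We let $\xi_{ai}$ select an element of color $1$, and $\eta_{ai}$ an element of color $0$. Then $\pi_a=\nu_a=0$, and every entry of $G_K$ is equal to $(20/r)\,\ell_1\ell_\beta^4$. Hence $\beta\tau(K)=\beta+4=\kappa$, and $J(K)^2\le200$ by Prop.~\ref{prop:basic}(b).

Suppose next that every coloring leaves unsplit sets of total weight at least $1/10$, and let $K$ be admissible. Fix $a$, draw $t$ uniformly from $[0,1]$, and give color $1$ to the elements with $\theta_{aj}>t$. The set $S_i$ is then unsplit with probability $\min_{j\in S_i}\theta_{aj}+1-\max_{j\in S_i}\theta_{aj}$. Consequently,
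$$\pi_a+\nu_a\ge\sum_i\omega_i\Big(\min_{j\in S_i}\theta_{aj}+1-\max_{j\in S_i}\theta_{aj}\Big)\ge\frac1{10}.$$
In view of Eq.~\eqref{eq:loop}, the average of the $\nu_a$ exceeds $1/20$. The impulse response from $w_a$ to $z_a$ is at least the contribution of the paths that avoid $y$. This contribution is $\nu_a\beta^2te^{-\beta t}$, and its squared norm is $\nu_a^2\beta/4$. Since $\beta\ge\kappa/2$, we obtain
$$J(K)^2\ge\frac\beta4\sum_a\nu_a^2>\frac{r\beta}{1600}\ge\frac{r\kappa}{3200}.$$

In the first case, an algorithm with the stated guarantee returns a gain with $J(\hat K)^2\le200\,r\kappa/800^2=r\kappa/3200$. In the second case no such gain exists. The algorithm would therefore distinguish between the two cases.
\end{proof}

\section{Problems with a Single Control Input}\label{sec:single}

When $m=1$, the static gain can be replaced by a much more accurate criterion. Let
$$M(K)=\sup_{s>0}\sqrt s\,\|G_K(s)\|,$$
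where the supremum is over real $s$. We will show that $M$ is within a factor $O(\sqrt n)$ of $J$ for every $m$, and that its level sets are convex for $m=1$.

\subsection{Estimating the $H_2$ Norm from the Real Axis}

The use of Hankel operators of finite rank to compare norms of rational functions is classical; see \cite{Pel03}. Here positivity provides the required bound on the operator norm.

\begin{proposition}\label{prop:real}
For all $K\in\K$, we have $\sqrt2\,M(K)\le J(K)\le19\sqrt n\,M(K)$.
\end{proposition}

\begin{proof}
The first inequality is Prop.~\ref{prop:basic}(a). For the second, we omit the argument $K$ and consider the set $\Omega=\{(t_1,t_2)\mid t_1,t_2>0,\ 1/2\le t_1/t_2\le2\}$. Let $\Gamma$ and $\Gamma_0$ be the integral operators from $L_2((0,\infty);\Re^q)$ to $L_2((0,\infty);\Re^p)$ with kernels
$$(t_1t_2)^{-1/4}h(t_1+t_2)\qquad\hbox{and}\qquad(t_1+t_2)^{-1/2}h(t_1+t_2)\,1_\Omega(t_1,t_2),$$
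respectively. The substitution $t_1=\theta v$, $t_2=(1-\theta)v$ shows that both are Hilbert-Schmidt operators, and that
\begin{align*}
\|\Gamma\|_{\rm HS}^2&=J^2\int_0^1\big(\theta(1-\theta)\big)^{-1/2}d\theta=\pi J^2,\\
\langle\Gamma,\Gamma_0\rangle_{\rm HS}&=J^2\int_{1/3}^{2/3}\big(\theta(1-\theta)\big)^{-1/4}d\theta\ge\frac{\sqrt2}3J^2 .
\end{align*}
Since $h(t_1+t_2)=C_Ke^{t_1A_K}\,e^{t_2A_K}E$, the rank of $\Gamma$ is at most $n$. Its trace norm is thus at most $\sqrt n\,\|\Gamma\|_{\rm HS}$, and it follows that
\begin{equation}\label{eq:trace}
\frac{\sqrt2}3J^2\le\sqrt{\pi n}\,J\,\|\Gamma_0\|_{\rm op}.
\end{equation}

It remains to bound the operator norm. For each integer $j$, let
$$I_j=[2^j,2^{j+1}),\qquad L_j=[2^j/3,\ 2^{j+2}/3),\qquad\sigma_j=1/(3\cdot2^j).$$
If $(t_1,t_2)\in\Omega$ and $t_1+t_2\in I_j$, then $t_1,t_2\in L_j$. For $v\in I_j$ we have $\sigma_jv\in[1/3,2/3]$, and on this interval the convex function $e^x/\sqrt x$ is less than $5/2$. Since $h\ge0$, we obtain
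\begin{equation}\label{eq:mass}
0\le\int_{I_j}v^{-1/2}h(v)\,dv\le\tfrac52\sqrt{\sigma_j}\,G(\sigma_j),
\end{equation}
so this matrix has Frobenius norm at most $5M/2$. We split the kernel of $\Gamma_0$ according to the interval $I_j$ that contains $t_1+t_2$, and apply Young's inequality to each entry. This yields
$$|\langle g,\Gamma_0f\rangle|\le\tfrac52M\sum_j\|g\,1_{L_j}\|_2\,\|f\,1_{L_j}\|_2\le5M\,\|g\|_2\|f\|_2,$$
where the last step holds because each point lies in two of the intervals $L_j$. Equation~\eqref{eq:trace} now gives $J\le15\sqrt{\pi n/2}\,M\le19\sqrt n\,M$.
\end{proof}

\subsection{An Algorithm Based on Linear Programming}

In the next proposition, the rate bounds $\alpha$ and $\beta$ affect the running time only through their length in binary, and they do not affect the guarantee. By Prop.~\ref{prop:two}, no result of this kind is possible for $m=2$, unless ${\rm P}={\rm NP}$.

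\begin{proposition}\label{prop:single}
Given a plant with $m=1$ and numbers $0<\alpha\le\beta$, one can decide in polynomial time whether $\K_{\alpha,\beta}$ is empty, and if it is not, compute a gain $\hat K\in\K_{\alpha,\beta}$ such that
$$J(\hat K)\le110\sqrt n\,J(K),\qquad\hbox{for all }K\in\K_{\alpha,\beta}.$$
\end{proposition}

\begin{proof}
We will show in turn that the problem data depend affinely on $K$, that $M(K)$ can be estimated on a small grid, and that the estimate can be minimized by linear programming.

Let $\Delta_K(s)=\det(sI-A_K)$ and $Z_K(s)=\Delta_K(s)G_K(s)$. Denote by $C_i$ and $D_i$ the $i$th rows of $C$ and $D$, and by $E_j$ the $j$th column of $E$. Then
$$\big(Z_K(s)\big)_{ij}=\det\begin{bmatrix}sI-A-BK&-E_j\\C_i+D_iK&0\end{bmatrix}.$$
Since $m=1$, the gain enters this matrix, and also $sI-A_K$, through a term of rank at most one whose column vector is fixed. The coefficients of the polynomials $Z_K$ and $\Delta_K$ are therefore affine functions of $K$. They can be found by evaluation at zero and at the unit vectors. By Prop.~\ref{prop:metzler}(a), the eigenvalues of a Metzler matrix $A_K$ have real parts at most $-\alpha$ if and only if the polynomial $\Delta_K(s-\alpha)$ has nonnegative coefficients. Hence $\K_{\alpha,\beta}$ is a closed polyhedron with an explicit description of polynomial size.

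Next, let ${\cal S}$ be the set of integer powers of $4$ in the interval $[\alpha/(8n),4\beta]$. We claim that
\begin{equation}\label{eq:grid}
M(K)\le2\max_{s\in{\cal S}}\sqrt s\,\|G_K(s)\|,\qquad\hbox{for all }K\in\K_{\alpha,\beta}.
\end{equation}
Let $H$ be a nonzero entry of $G_K$. It is nonincreasing on $(0,\infty)$, so $\sqrt s\,H(s)\le2\sqrt{s_0}\,H(s_0)$ whenever $s_0\le s\le4s_0$. For $s\ge\beta$, the function $\sqrt s\,H(s)$ is nonincreasing, by Eq.~\eqref{eq:unif}. For $s\le\alpha/(2n)$ it is nondecreasing. Indeed, $Z_K$ has nonnegative coefficients by Prop.~\ref{prop:metzler}(d), so
$$\frac d{ds}\log\big(\sqrt s\,H(s)\big)\ge\frac1{2s}-\frac d{ds}\log\Delta_K(s)\ge\frac1{2s}-\frac n\alpha\ge0.$$
The smallest element of ${\cal S}$ is at most $\alpha/(2n)$ and the largest is at least $\beta$, so Eq.~\eqref{eq:grid} follows.

Finally, let $\nu$ be the polyhedral function of Prop.~\ref{prop:norm} for dimension $pq$. For $\gamma\ge0$, consider the linear feasibility problem
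\begin{equation}\label{eq:lp}
K\in\K_{\alpha,\beta},\qquad\sqrt s\,\nu\big(Z_K(s)\big)\le\gamma\,\Delta_K(s),\quad\hbox{for all }s\in{\cal S}.
\end{equation}
If it is feasible for $\gamma=0$, then any solution has $J(K)=0$, and we are done. Otherwise, fix $s_0\in{\cal S}$. The minimum of $\one'Z_K(s_0)\one$ over $\K_{\alpha,\beta}$ is then a positive value of a linear program, so it has polynomial length. Also $0<\Delta_K(s_0)\le(s_0+2\beta)^n$ on $\K_{\alpha,\beta}$. Thus every $\gamma$ for which problem \eqref{eq:lp} is feasible exceeds a positive number of polynomial length. We start from a feasible $\gamma$, obtained from any point of $\K_{\alpha,\beta}$ of polynomial length, and halve it repeatedly. In a polynomial number of steps we reach a feasible value $\hat\gamma$, with solution $\hat K$, such that $\hat\gamma/2$ is infeasible.

Every $K\in\K_{\alpha,\beta}$ is feasible for $\gamma=M(K)$, so $\hat\gamma\le2M(K)\le\sqrt2\,J(K)$. On the other hand, Eq.~\eqref{eq:grid} and Prop.~\ref{prop:norm} give $M(\hat K)\le4\hat\gamma$. By Prop.~\ref{prop:real}, we conclude that $J(\hat K)\le76\sqrt{2n}\,J(K)\le110\sqrt n\,J(K)$.
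\end{proof}

Although the set $\K_{\alpha,\beta}$ is a polyhedron when $m=1$, exact minimization of $J$ remains hard. We prove this in Appendix~\ref{app:b}.

\begin{proposition}\label{prop:exact}
It is NP-hard to decide, for a plant with $m=1$ and a rational number $b$, whether $(J^*)^2\le b$.
\end{proposition}

\section{Extension to Discrete-Time Systems}\label{sec:discrete}

Given the data of Eq.~\eqref{eq:plant} and $\beta>0$, consider the plant
\begin{equation}\label{eq:dt}
x_{t+1}=(I+A/\beta)x_t+(B/\beta)u_t+(E/\beta)w_t,\qquad z_t=Cx_t+Du_t .
\end{equation}
Every discrete-time plant has this form, for instance with $\beta=1$. A gain is now admissible if $I+A_K/\beta$ is nonnegative with spectral radius less than one, and $C_K\ge0$. These gains are exactly the elements of $\K_\beta$, and those with spectral radius at most $1-\alpha/\beta$ form the set $\K_{\alpha,\beta}$. The impulse response at time $t+1$ is the matrix $c_t$ of Eq.~\eqref{eq:unif}, so $\beta\tau(K)$ is the mean delay measured in steps. We scale the discrete-time $H_2$ norm by $\sqrt\beta$, which does not affect approximation ratios, and write
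$$\bar J(K)=\Big(\beta\sum_{t=0}^\infty\|c_t\|^2\Big)^{1/2}.$$

\begin{proposition}\label{prop:dt}
Props.~\ref{prop:two}--\ref{prop:tight}, \ref{prop:single}, and \ref{prop:exact} hold for discrete-time plants, with the constants $6/5$, $1/800$, and $110$ replaced by $2$, $1/1200$, and $150$, respectively.
\end{proposition}

\begin{proof}
The inverse transforms $E_t$ of the functions $\ell_\beta^{t+1}$ are probability densities, and their sum is identically $\beta$. For each entry, the Cauchy-Schwarz inequality gives $(\sum_tc_tE_t)^2\le\beta\sum_tc_t^2E_t$. By integrating we obtain $J\le\bar J$. All our lower bounds on $J$ therefore hold for $\bar J$.

Regarding the upper bounds, a lag $\ell_a$ with $a\le\beta$ becomes a geometric distribution with parameter $a/\beta$, whose scaled norm is at most $\sqrt a$. Hence Prop.~\ref{prop:basic}(b), for power series $F$ in $\ell_\beta$ with nonnegative coefficients, and the second inequality of Prop.~\ref{prop:basic}(c) hold with an additional factor $\sqrt2$. This proves the assertions about Props.~\ref{prop:static} and \ref{prop:tight}. The estimates in Prop.~\ref{prop:two} already allow for this factor. Prop.~\ref{prop:conseq} follows as before, with integrals replaced by sums and $\beta^2$ replaced by $\beta$.

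For Prop.~\ref{prop:single}, we repeat the proof of Prop.~\ref{prop:real} with $t_1,t_2\in\{1,2,\dots\}$, and with $c_{t_1+t_2-2}$ in place of $h(t_1+t_2)$. For every integer $v\ge2$, we have $\sum_{t=1}^{v-1}(t(v-t))^{-1/2}\le\pi$ by convexity, and the interval $[v/3,2v/3]$ contains at least $v/4$ integers. Thus
$$\|\Gamma\|_{\rm HS}^2\le\pi\bar J^2/\beta,\qquad\langle\Gamma,\Gamma_0\rangle_{\rm HS}\ge(\sqrt2/4)\bar J^2/\beta .$$
Since $e^{-\sigma v}\le(1+\sigma)^{-(v-1)}$, the analog of Eq.~\eqref{eq:mass} holds with $G(\beta\sigma_j)$ in place of $G(\sigma_j)$, and $\|\Gamma_0\|_{\rm op}\le5M/\sqrt\beta$. It follows that $\bar J\le26\sqrt n\,M$. The algorithm of Prop.~\ref{prop:single} then achieves the factor $104\sqrt{2n}\le150\sqrt n$.

The discrete-time version of Prop.~\ref{prop:exact} is covered at the end of Appendix~\ref{app:b}.
\end{proof}

\section{Concluding Remarks}

We have shown that $H_2$ synthesis under a positivity constraint is NP-hard, in contrast with the synthesis problems that depend only on the static gain. With two or more inputs, it is NP-hard to achieve even an approximation factor that is exponential in the dimension. With one input, a factor $O(\sqrt n)$ is achievable under given rate bounds. In terms of the time scales and the number of channels, the best factor achievable in polynomial time is of order $\sqrt{r\kappa}$, unless ${\rm P}={\rm NP}$, and static gain minimization attains it.

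Two finer questions remain open. We do not know whether the factor $O(\sqrt n)$ for a single input can be reduced, since Prop.~\ref{prop:exact} concerns only exact solution. Moreover, the lower bound of Prop.~\ref{prop:tight} uses a growing number of inputs, and the dependence on $\kappa$ may be milder when $m\ge2$ is fixed.

\appendix

\section{Background on Metzler Matrices, Complexity, and Polyhedral Norms}\label{app:a}

Parts (a)-(c) of the first proposition are standard consequences of the theory of nonnegative matrices and M-matrices; see \cite[Chapters 2 and 6]{BP94}.

\begin{proposition}\label{prop:metzler}
Let $A$ be a Metzler matrix.
\begin{itemize}
\item[(a)] We have $e^{tA}\ge0$ for $t\ge0$, and $e^{tA}$ is nondecreasing in the entries of $A$. The largest real part of an eigenvalue of $A$ is itself an eigenvalue.
\item[(b)] $A$ is Hurwitz if and only if $Ax<0$ for some $x>0$. In that case $-A^{-1}\ge0$, and all principal submatrices of $A$ are Hurwitz.
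\item[(c)] If $A$ is Hurwitz and $b,c\ge0$, then $\left[\begin{smallmatrix}A&b\\c'&-d\end{smallmatrix}\right]$ is Hurwitz if and only if $-c'A^{-1}b<d$.
\item[(d)] If $A$ is Hurwitz, the entries of $\adj(sI-A)$ are polynomials with nonnegative coefficients.
\end{itemize}
\end{proposition}

To verify (d), recall that entry $(i,j)$ of $\adj(sI-A)$ is a sum over the simple paths from $j$ to $i$. Each term is the product of the off-diagonal entries of $A$ along the path, times the characteristic polynomial of the principal submatrix indexed by the states off the path. This submatrix is Hurwitz by (b), so its characteristic polynomial has nonnegative coefficients.

In the next proposition, parts (a) and (c) can be found in \cite{GJ79}. Part (b) is due to H{\aa}stad \cite{Has01}, who proves it with any constant less than $1/8$ in place of $1/10$.

\begin{proposition}\label{prop:np}
The following problems are NP-hard.
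\begin{itemize}
\item[(a)] Given positive integers with even sum $2T$, decide whether some subset has sum $T$.
\item[(b)] Given sets $S_i\subset\{1,\dots,N\}$ of at most four elements, with rational weights $\omega_i>0$ that sum to one, distinguish between the following cases: some two-coloring of $\{1,\dots,N\}$ splits every set (gives it both colors), or every two-coloring leaves unsplit sets of total weight at least $1/10$.
\item[(c)] Given a graph and an integer $d$, decide whether the graph has an independent set of $d$ vertices.
\end{itemize}
\end{proposition}

The last result is a simple version of the polyhedral approximation of Ben-Tal and Nemirovski \cite{BN01}.

\begin{proposition}\label{prop:norm}
For every $d$, there is a function $\nu$ on the nonnegative vectors of $\Re^d$ such that $\|x\|/2\le\nu(x)\le\|x\|$, and such that the condition $\nu(x)\le t$ can be expressed by rational linear inequalities of size polynomial in $d$, using auxiliary variables.
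\end{proposition}

\begin{proof}
For $a,b\ge0$, let
$$\nu_2(a,b)=\max_{\theta\in\{0,1/d,\dots,1\}}\frac{(1-\theta^2)a+2\theta b}{1+\theta^2}.$$
The coefficient vectors have unit length, and every direction in the positive quadrant is within an angle $1/d$ of one of them. Hence $\nu_2(a,b)$ lies between $(1-1/(2d^2))\sqrt{a^2+b^2}$ and $\sqrt{a^2+b^2}$. We set $t_0=0$, $t_j=\nu_2(t_{j-1},x_j)$, and $\nu(x)=t_d$. The bounds follow from $(1-1/(2d^2))^d\ge1/2$. Since $\nu_2$ is monotone, $\nu(x)\le t$ if and only if there are $t_1,\dots,t_d$ with $t_j\ge\nu_2(t_{j-1},x_j)$ and $t_d\le t$.
\end{proof}

\section{Proof of Prop.~\ref{prop:exact}}\label{app:b}

Consider a graph with vertices $1,\dots,N$ and adjacency matrix $(a_{ij})$, and let
$$f(k)=\frac12\sum_{i,j}a_{ij}k_ik_j-\sum_ik_i,\qquad k\in[0,1]^N .$$
This function is affine in each variable, so it attains its minimum at a vertex of the cube. Removing an endpoint of an edge from a vertex set does not increase $f$. The minimum is therefore $-d^*$, where $d^*$ is the largest size of an independent set. We will construct a plant for which $J^2$ is, up to a small error, an increasing affine function of $f$.

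\begin{proof}
Let $e_j(t)=e^{-jt}$, let $*$ denote convolution, and let $\langle\cdot,\cdot\rangle$ be the $L_2$ inner product. For each $i$, we choose $\psi_i$ in the span of $e_1,\dots,e_{N+1}$ so that
\begin{equation}\label{eq:interp}
\langle\psi_i,e_i\rangle=0,\qquad\langle\psi_i,e_i*e_j\rangle=a_{ij}/2,\quad j=1,\dots,N.
\end{equation}
We have $e_i*e_j=(e_i-e_j)/(j-i)$ for $j\ne i$, and $(e_i*e_i)(t)=te_i(t)$. Thus Eq.~\eqref{eq:interp} prescribes the values of the Laplace transform of $\psi_i$ at $1,\dots,N$, and its derivative at $i$. The transform is an arbitrary polynomial of degree at most $N$, divided by $\prod_{l=1}^{N+1}(s+l)$. By Hermite interpolation, $\psi_i$ exists and is unique, and its coefficients can be computed in polynomial time.

Let $L$ be an integer that exceeds the absolute values of all these coefficients by at least one, and define
$$\phi=L\sum_{l=1}^{N+1}e_l,\qquad\sigma_i=\sum_{j=1}^N\langle\phi,e_i*e_j\rangle .$$
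Let $\chi_i$ be the multiple of $e_1$ that satisfies $\langle\chi_i,e_i\rangle=-1-\sigma_i$. For a rational $\delta\in(0,1/(2N)]$, to be specified later, write
$$\phi_i=\psi_i+\delta\chi_i=\sum_{l=1}^{N+1}c_{il}e_l .$$
We take $\delta$ small enough that $|c_{il}|\le L$.

The plant has disturbances $w_1,\dots,w_N$, a scalar control $u$, and the equations
\begin{align*}
&\dot x_i=-ix_i+w_i+\delta u,\qquad\dot y_{il}=-ly_{il}+w_i,\qquad i=1,\dots,N,\ \ l=1,\dots,N+1,\\
&z_1=u+\delta^{-2}\sum_{i,l}(L+c_{il})y_{il},\qquad z_2=\sum_ix_i-u+\delta^{-2}L\sum_{i,l}y_{il}.
\end{align*}
By Prop.~\ref{prop:pin}, we may restrict the feedback to $u=\sum_ik_ix_i$ with $k\in[0,1]^N$. All these gains are admissible, since the closed-loop matrix of the states $x_i$ is Metzler and has row sums at most $-1/2$.

Let $u_i$ and $\xi_i$ be the responses of $u$ and $\sum_jx_j$ to an impulse at $w_i$. With $P(s)=\sum_jk_j/(s+j)$, their transforms are
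$$\hat u_i(s)=\frac{k_i}{(s+i)\big(1-\delta P(s)\big)},\qquad\hat\xi_i(s)=\frac1{s+i}+\delta\,\hat u_i(s)\sum_{j=1}^N\frac1{s+j}.$$
Here $P$ is the transform of a nonnegative function with integral at most $N$. Consequently, in $L_2$,
$$u_i=k_ie_i+\delta k_i\sum_jk_j\,e_i*e_j+O(\delta^2),\qquad\xi_i=e_i+\delta k_i\sum_je_i*e_j+O(\delta^2).$$
The constants in this and the following $O(\cdot)$ terms are bounded by a fixed polynomial in $N$ and $L$, uniformly in $k$ and $\delta$. By Eq.~\eqref{eq:interp} and the choice of $\chi_i$,
$$\langle\phi_i,u_i\rangle+\langle\phi,\xi_i\rangle=\langle\phi,e_i\rangle+\delta\Big(\frac12\sum_ja_{ij}k_ik_j-k_i\Big)+O(\delta^2).$$
It follows that
\begin{align*}
J(K)^2&=\sum_i\Big(\|u_i+\delta^{-2}(\phi+\phi_i)\|_2^2+\|\xi_i-u_i+\delta^{-2}\phi\|_2^2\Big)\\
&=b_0+\frac2\delta f(k)+O(1),
\end{align*}
where
$$b_0=\sum_i\Big(\delta^{-4}\big(\|\phi+\phi_i\|_2^2+\|\phi\|_2^2\big)+2\delta^{-2}\langle\phi,e_i\rangle\Big)$$
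is a rational number that does not depend on $k$. We can choose $\delta$ of polynomial length so that the $O(1)$ term has absolute value at most $1/(2\delta)$. Then $d^*\ge d$ if and only if $(J^*)^2\le b_0-(2d-1)/\delta$, and the result follows from Prop.~\ref{prop:np}(c).

In discrete time, we use the plant \eqref{eq:dt} with $\beta=N+2$, and the inner product that corresponds to $\bar J$. The functions $e_j$ become geometric sequences with distinct ratios $1-j/\beta\in(0,1)$. Equation~\eqref{eq:interp} then prescribes the values of the generating function of $\psi_i$ at the first $N$ of these ratios, and its derivative at the $i$th. This is again a Hermite interpolation problem for a polynomial of degree at most $N$, and the rest of the proof is unchanged.
\end{proof}

\end{document}
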